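\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\bD}{\bar\Delta}
\newcommand{\bG}{\bar\Gamma}
\newcommand{\tN}{\tilde N}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Tor}{Tor}

\title{All determinantal formulae for the classical discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hovinen used the open swallowtail to construct a determinantal formula for the discriminant of binary forms of degree $n$ which is not equivalent to those of B\'ezout, Sylvester and Cayley. We classify all homogeneous determinantal formulae for $n\ge10$. Besides the classical ones, they come from certain first order differential operators on the projective line, or from linear subspaces of the discriminant hypersurface taken with multiplicity at most three.

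For every $n\geq4$ we classify the formulae which have nullity at least two along the self-intersection locus. They include the open swallowtail and continuous families of inequivalent formulae, among them an explicit deformation of the Sylvester matrix.
\end{abstract}

\maketitle

Fix an algebraically closed field $K$ of characteristic zero and an integer $n\ge4$. We write a binary form of degree $n$ as $f=f_0+f_1t+\dots+f_nt^n$, allowing roots at $t=\infty$. The forms with a repeated root make up an irreducible hypersurface $\Delta\subset\PP^n$. Its equation, the discriminant $D\in S:=K[f_0,\dots,f_n]$, has degree $d:=2n-2$. Put $R:=S/(D)$.

\begin{definition*}
A \emph{formula} is the matrix of a map of graded free $S$-modules whose determinant is a nonzero constant times $D$. Two formulae are \emph{equivalent} if their cokernels are isomorphic up to a shift of degree.
\end{definition*}

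The cokernels of formulae are exactly the graded maximal Cohen--Macaulay (MCM) $R$-modules of rank one, and transposing a formula replaces $M$ by $M^*=\operatorname{Hom}_R(M,R)$ \cite{Eis}.

The classical formulae present line bundles on the normalization of $\Delta$ \cite[Chapters 2 and 12]{GKZ}. Hovinen \cite{Hov} found a formula of another kind, which presents the open swallowtail of Arnol'd and Givental. In his thesis he classified the rank one MCM modules on the swallowtail surface, that is for $n=4$, which are graded by weight; see \cite[Theorem 4.4.7]{Thesis} and \cite[Section 7]{BFI}. Matrix factorizations of $D$ attached to representations of the symmetric group were studied in \cite{BFI,FIMT}, and \cite{FIMT} poses the problem of finding and classifying the other formulae. I know of no earlier classification for any $n>4$.

Here we find all formulae for $n\ge10$, and for every $n\geq4$ all formulae which, like Hovinen's, have nullity at least two along the self-intersection locus. The grading is always the standard one. The classification of the remaining formulae for $4\le n\le9$ is left open.

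We describe modules by gluing conditions on the normalization. This idea is taken from \cite{Har94,BD,BZ}, and the use of the adjugate matrix is standard; see \cite{KV}. The construction by differential operators extends that of \cite{Hov}. The main work is to show that the Cohen--Macaulay property leaves almost no freedom in the gluing conditions.

Section \ref{SecPrelim} sets up the gluing conditions and Section \ref{SecList} states the classification. Sections \ref{SecOperators} and \ref{SecLinear} treat the two non-classical kinds of formulae. Section \ref{SecBound} bounds the degree of the gluing function, Section \ref{SecRestrict} proves a Bertini-type lemma, and Section \ref{SecComplete} combines them to show that the list is complete. Section \ref{SecApplication} writes down a family of linear formulae.

\section{Preliminaries}\label{SecPrelim}

Let $E_m$ be the space of binary forms of degree $m$. Let $E_m(x_1,\dots,x_k)\cong E_{m-2k}$ be the subspace of forms divisible by $\prod(t-x_i)^2$. Points of $\PP^1$, and sections of line bundles on it, are written in the affine coordinate.

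The normalization of $\Delta$ is
\[\pi:\bD=\PP^1\times\PP(E_{n-2})\to\Delta,\qquad (x,g)\mapsto(t-x)^2g,\]
and $H:=\pi^*\OO(1)=\OO(2,1)$. Near a form whose roots have multiplicities $m_1,m_2,\dots$, the hypersurface $\Delta$ is formally the union of the pullbacks of the discriminants of degrees $m_i$ under a smooth map to the product of the corresponding spaces of monic polynomials. In particular it has a cusp along the caustic $\Gamma$ (a triple root) and a node along the self-intersection locus $N$ (two double roots). Put
\[q:=g(x)=\tfrac12f''(x),\qquad\delta:=\disc(g).\]
The preimage of $\Gamma$ is $\bG=\{q=0\}=\PP^1\times\PP(E_{n-3})$, where $g=(t-x)h$. The preimage $\{\delta=0\}$ of $N$ is normalized by $\tN=\PP^1\times\PP^1\times\PP(E_{n-4})$, where $f=(t-x)^2(t-y)^2h$. The conductor is $(q^2\delta)$. The product formula for discriminants shows that $\partial D/\partial f_0$ pulls back to a nonzero constant times $q^3\delta$.

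Define graded $R$-modules
\[B_k:=\bigoplus_jH^0(\bD,\OO(2j+k,j)),\qquad T_l:=\bigoplus_jH^0(\bG,\OO(3j+l,j)).\]
We regard $u\in(B_k)_j$ as a form $u_x$ of degree $j$ on $E_n(x)$, with coefficients in $K(x)$. Then $u_x$ and $u_y$ both restrict to $E_n(x,y)$, that is, to $\tN$.

Along $\bG$ the tangent vector $(\dot x,\dot g)=(1,2h)$ spans the kernel of $d\pi$. Let $\partial u$ denote the derivative of $u$ in this direction, a function on $\bG$. The operator $\partial$ is $S$-linear, and it is just $\partial/\partial x$ if $u$ is written in terms of $x$ and the $f_i$. Both $u|_{\bG}$ and $\partial u$ vanish exactly when $q^2\mid u$. As $R$ is Cohen--Macaulay, membership in it can be tested in codimension one. Hence
\begin{equation}\label{EqR}
R=\{u\in B_0:\ \partial u=0,\ u_x=u_y\}.
\end{equation}

\begin{lemma}\label{LemData}
Let $A$ be a formula with cokernel $M$. On $\bD$ we have $\adj A=\gamma VU$, where $\gamma\in\{1,q^2,\delta,q^2\delta\}$, and where $U$ is a row and $V$ a column, each without common factor. The entries of $U$ generate a copy of $M$ in some $B_k$, and those of $V$ generate a copy of $M^*$ in some $B_{k^*}$.

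The module $M$ is generically free along $\Gamma$ if and only if $q\nmid\gamma$, and along $N$ if and only if $\delta\nmid\gamma$. There are rational functions $\psi$ on $\bG$ and $\phi$ on $\tN$ such that $M$ is the set of $u\in B_k$ with
\[\partial u=\psi u\quad(\text{imposed if }q\nmid\gamma),\qquad u_x=\phi u_y\quad(\text{imposed if }\delta\nmid\gamma).\]
These data depend only on the equivalence class of $A$.
\end{lemma}

\begin{proof}
On $\bD$ the adjugate has rank one, and the bihomogeneous coordinate ring is factorial. This gives the factorization with some $\gamma$. Since $UA=0$ and $M$ is torsion-free of rank one, the entries of $U$ generate a copy of $M$. Their bidegrees place them in a single $B_k$. The same holds for $V$.

At the generic point of $\Gamma$ or $N$, the local ring has colength one in its normalization. A torsion-free module of rank one is isomorphic to a module between the two, hence to one of them. The entries of $\adj A$ accordingly generate the unit ideal or the conductor, which determines $\gamma$. An MCM module is the intersection of its localizations at primes of height one. This gives the description of $M$, with $\psi=\partial u/u$ and $\phi=u_x/u_y$ for local generators $u$. Finally, an isomorphism between two modules so embedded is multiplication by a rational section without zeros or poles on $\bD$, hence by a constant.
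\end{proof}

We write $\psi^*,\phi^*$ for the data of $M^*$. Jacobi's formula for the derivative of a determinant gives
\begin{equation}\label{EqJacobi}
q^3\delta=\gamma\sum c_{ij}U_iV_j,\qquad c_{ij}\in S.
\end{equation}

The module $M$ is free over a linear Noether normalization of $R$, on generators of some degrees $e_1,\dots,e_d$. Let $\MM$ be its sheaf, and let $C$ and $X$ be general linear sections of $\Delta$ of dimensions one and two. For all $j\in\mathbb Z$,
\begin{equation}\label{EqChi}
\begin{aligned}
\chi(\MM_C(j))&=\sum(j-e_i+1)\le\dim M_j,\\
\chi(\MM_X(j))&=\tfrac12\sum(j-e_i+1)(j-e_i+2)\ge0.
\end{aligned}
\end{equation}

\section{The list of formulae}\label{SecList}

A first order differential operator $\nabla=\alpha\partial+\beta:\OO_{\PP^1}(k)\to\OO_{\PP^1}(l)$ induces an $R$-linear map $B_k\to T_l$. Denote its kernel by $\mathcal S(k,\nabla)$.

\begin{definition}
The pair $(k,\nabla)$ is \emph{admissible} if, after a change of coordinate on $\PP^1$ and a rescaling of $\nabla$, one of the following holds.
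\begin{enumerate}
\item[(a)] $\nabla=\partial$, $l=k-1$, and $n-2\le k\le3n-6$.
\item[(b)] $\nabla=\partial-1$, $l=k$, and $n-5\le k\le3n-7$.
\item[(c)] $\nabla=x\partial-\lambda$ with $\lambda\in K$, $l=k$, $n-5\le k\le3n-7$, and neither $\lambda$ nor $k-\lambda$ lies in $\{0,1,\dots,\max(k,n-3)\}$.
\end{enumerate}
\end{definition}

The matrix constructed in \cite{Hov} presents $\mathcal S(n-2,\partial)$, the first module of type (a).

For $p\in\PP^1$ let $Z_p=\PP(E_n(p))$. This linear space is a prime divisor of $\Delta$, not contained in the singular locus. Let $R(\sum m_pZ_p)$ be the module of fractions which have order at least $-m_p$ along each $Z_p$ and are regular at all other primes of height one. Its data are $\gamma=1$, $\psi=\partial r/r$ and $\phi=r(x)/r(y)$, where $r$ is a rational section of $\OO_{\PP^1}(k)$ with divisor $\sum m_pp$.

\begin{theorem}\label{ThmMain}
For $n\ge4$, each of the following modules is the cokernel of a formula:
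\begin{enumerate}
\item[(I)] $B_k$, for $-1\le k\le2n-3$;
\item[(II)] $\mathcal S(k,\nabla)$ and $\mathcal S(k,\nabla)^*$, for admissible $(k,\nabla)$;
\item[(III)] $R(aZ_p-bZ_{p'})$, for $p\ne p'$ and $0\le a,b\le3$.
\end{enumerate}
Every formula of nullity at least two along $N$ has its cokernel in {\rm(I)} or {\rm(II)}. If $n\ge10$, every other formula has its cokernel in {\rm(III)}.
\end{theorem}

Type (I) consists of the classical formulae. By Lemma \ref{LemData} the list has no repetitions: the module determines its type, the integer $k$, the operator $\nabla$ up to a scalar, and the divisor $ap-bp'$. Equation \eqref{EqDual} below shows that no $\mathcal S(k,\nabla)^*$ is itself the kernel of an operator on $\PP^1$.

The last assertion needs some restriction on $n$. For $n=4$ we have $D=I^3-27J^2$ in terms of the classical invariants. The resulting formula $\left(\begin{smallmatrix}I&27J\\J&I^2\end{smallmatrix}\right)$ has $\gamma=q^2$, so it is not on the list.

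\section{Formulae from differential operators}\label{SecOperators}

Here we treat the formulae of nullity at least two along $N$, that is, those with $\delta\mid\gamma$. If $\gamma=q^2\delta$, then $M=B_k$. By the K\"unneth formula, $B_k$ is MCM exactly when $-1\le k\le2n-3$.

Suppose that $\gamma=\delta$. Since $\delta MM^*\subset R$, we have $k+k^*=4n-12$ and $\psi+\psi^*=-\partial\delta/\delta$. To first order, $\disc((t-x+2\epsilon)h)=h(x-2\epsilon)^2\disc(h)$. Hence
\begin{equation}\label{EqDual}
\psi+\psi^*=4h'(x)/h(x)=f''''(x)/f'''(x).
\end{equation}

\begin{lemma}
One of $\psi$ and $\psi^*$ lies in $K(x)$.
\end{lemma}

\begin{proof}
By symmetry assume $k\ge2n-6$. The curve $C$ is rational with $3(n-2)$ cusps, so \eqref{EqChi} gives
\[\dim M_1\ge d+k+1-3(n-2)\ge n-1.\]
Choose independent $u,v\in M_1$. Neither vanishes on $\bG$, since otherwise it would be divisible by $q^2$.

Suppose that $\psi\notin K(x)$. Then $u$ and $\partial u$ are non-proportional linear forms in $h$, and $v\,\partial u=u\,\partial v$. So $v=\mu_1u+\mu_2f''(x)$ with $\mu_i\in K(x)$. Applying $\partial-\psi$ gives $\mu_1'u+\mu_2f'''(x)=0$ on $\bG$. If $\mu_1'=0$, then $\mu_2=0$ and $u,v$ are dependent. Hence $u$ is a $K(x)$-linear combination of $f'''(x)$ and $f''(x)$. Therefore $\psi-f''''(x)/f'''(x)\in K(x)$, and \eqref{EqDual} gives $\psi^*\in K(x)$.
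\end{proof}

Clearing denominators, we see that $M$ or $M^*$ equals $\mathcal S(k,\nabla)$, where $\alpha\ne0$ and the local coefficients of $\nabla$ have no common zero on $\PP^1$. The next proposition therefore completes the proof of Theorem \ref{ThmMain} for $\delta\mid\gamma$.

\begin{proposition}
For such an operator, $M=\mathcal S(k,\nabla)$ is MCM if and only if $(k,\nabla)$ is admissible.
\end{proposition}

\begin{proof}
\emph{Necessity.} Let $Q$ be the cokernel of the map of sheaves $\pi_*\OO_{\bD}(k,0)\to\pi_*\OO_{\bG}(l,0)$. On the fibre at $f$, a root of multiplicity $m\ge3$ with local coordinate $s$ contributes the map
\[\nabla:K[s]/(s^{m-1})\to K[s]/(s^{m-2}).\]
This is onto if $\alpha(0)\ne0$. Otherwise it is triangular, with diagonal entries $i\alpha'(0)+\beta(0)$ for $0\le i\le m-3$, and $\beta(0)\ne0$. So $Q$ is supported on forms with a root of multiplicity at least four at a zero of $\alpha$. These have codimension at least three in $\Delta$. At a generic point of the support, the depth lemma would give $Q$ positive depth. Hence $Q=0$. Taking $m=n$, we find
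\begin{equation}\label{EqRes}
i\alpha'(0)+\beta(0)\ne0\qquad(0\le i\le n-3)
\end{equation}
at each zero of $\alpha$.

Now use the resulting short exact sequence of sheaves, and the vanishing of $H^i(\MM(j))$ for $1\le i\le n-2$. For $j=2-n$, the group $H^{n-3}(\bG,\OO(3j+l,j))$ injects into $H^{n-2}(\MM(j))$, so $l\le3n-7$. For $j\ge0$, all higher cohomology of $\MM(j)$ vanishes, so
\[\dim M_0=k-l,\qquad\dim M_1=(k+3)(n-1)-(l+4)(n-2).\]
The space $M_0$ consists of solutions of a first order equation, so $l=k-1$ or $l=k$. The symbol $\alpha$ has $l-k+2$ zeros.

If $l=k-1$, put the zero of $\alpha$ at $\infty$. A nonzero element of $M_0$ is a polynomial without finite zeros, so $\nabla=\partial$ and $k\geq0$. In the coordinate $s=1/x$ the operator is $k-s\partial_s$, and \eqref{EqRes} gives $k\ge n-2$. This is (a).

If $l=k$, then $\dim M_1=k-n+5$, so $k\ge n-5$. A double zero of $\alpha$ gives (b). Two distinct zeros give $\nabla=x\partial-\lambda$, which is $k-\lambda-s\partial_s$ at $\infty$. Then \eqref{EqRes} and $M_0=0$ give (c).

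\emph{Sufficiency.} In all three cases $k\geq-1$ and $-1\le l\le3n-7$. By the K\"unneth formula, $T_l$ is Cohen--Macaulay, of projective dimension two over $S$, and its sheaf is $1$-regular. So it is generated in degrees $0$ and $1$. The second partial derivatives of the binary form $f$ give an exact sequence on $\PP^1$,
\[0\to\OO(2-n)^3\to S_1\otimes\OO\to\OO(3)^{n-2}\to0,\]
which shows that $T_l$ is generated in degree $0$ when $l\ge n-3$.

We claim that $B_k\to T_l$ is onto. This is clear in degree $0$. It remains to check degree $1$ in cases (b) and (c) with $k\in\{n-5,n-4\}$.

In case (b), the operators $\epsilon\partial-1$ with $\epsilon\ne0$ are all conjugate. For $\epsilon=0$ the map is onto in degree $1$, because $H^1(\bD,\OO(k-n+4,0))=0$. Semicontinuity gives the claim.

In case (c), let $g_i,h_i$ be the coefficients of $g,h$. For $0\le m\le k+2$ and $0\le i\le n-2$,
\[\nabla(x^mg_i)=(m-\lambda)x^mh_{i-1}-(m-2-\lambda)x^{m+1}h_i,\qquad h_{-1}=h_{n-2}=0.\]
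The map splits into bidiagonal blocks indexed by $m-i$.
\begin{itemize}
\item A block with $m-i<0$ is square, with diagonal entries $m-\lambda$, where $0\le m\le n-3$.
\item A block with $m-i\ge k-n+5$ is square, with diagonal entries $2+\lambda-m$, where $k-n+3\le m-2\le k$.
\item The only other block has $k=n-4$ and $m=i$. It has two triangular maximal minors. For admissible $\lambda$ they vanish only at $\lambda=n-2$ and at $\lambda=-2$ respectively.
\end{itemize}
By admissibility every block is onto, which proves the claim.

It follows that $\Tor_i^S(M,K)$ embeds in $\Tor^S_i(B_k,K)$ for $i\ge2$. The latter vanishes if $k\le2n-3$. If $k>2n-3$, the Koszul complex of the two first partial derivatives of $f$ yields a resolution
\[0\to S(-2)^{k-2n+3}\to S(-1)^{2(k-n+2)}\to S^{k+1}\to B_k\to0.\]
So only $\Tor_2^S(M,K)_2=\ker(\bigwedge^2S_1\otimes M_0\to S_1\otimes M_1)$ can be nonzero. This kernel vanishes, since $\dim M_0\le1$ and $M$ is torsion-free. Thus $M$ has projective dimension one.
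\end{proof}

\section{Formulae from linear subspaces}\label{SecLinear}

\begin{proposition}\label{PropLinear}
The module $R(\sum m_pZ_p)$ is MCM if and only if it is of type {\rm(III)}.
\end{proposition}

\begin{proof}
\emph{Sufficiency.} Take $p=0$. The ideals
\[(f_0,f_1),\qquad(f_0,f_1^2),\qquad(f_0^2,\ f_0f_1,\ f_1^2-4f_0f_2)\]
are perfect of codimension two; the last is generated by the maximal minors of $\left(\begin{smallmatrix}f_0&f_1&4f_2\\0&f_0&f_1\end{smallmatrix}\right)$. They have multiplicities $m=1,2,3$ along $Z_0$, and their generators are divisible by $x^m$ on $\bD$. So they define the subschemes $mZ_0$ of $\Delta$. Hence $R(-mZ_p)$ and its dual $R(mZ_p)$ are MCM for $m\le3$.

The injection
\[R/R(-bZ_{p'})\to R(aZ_p)/R(aZ_p-bZ_{p'})\]
is bijective off $Z_p\cap Z_{p'}$, which has codimension two in $Z_{p'}$. Its source is Cohen--Macaulay, and its target has no associated prime other than that of $Z_{p'}$. So it is bijective, and $R(aZ_p-bZ_{p'})$ is MCM.

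\emph{Necessity.} By duality it suffices to consider the positive coefficients. Away from the $Z_p$ with $m_p<0$, the dual module is the ideal of $Y=\sum_{m_p>0}m_pZ_p$, so $Y$ is Cohen--Macaulay there. A Cohen--Macaulay scheme is locally connected in codimension one \cite{Har62}. Two of the $Z_p$ meet in codimension two, and a general point of their intersection lies on no third. So we may assume $Y=mZ_0$, and $Y$ is Cohen--Macaulay at $f=t^n$.

Set $f_n=1$, and give $f_i$ weight $n-i$ and $x$ weight $1$. Put $\Lambda=K[f_2,\dots,f_{n-1}]$. In this chart $\bD=\operatorname{Spec}\Lambda[x]$, and $\OO_Y$ is the subalgebra of $\Lambda[x]/(x^m)$ generated by $f_0,f_1$. It is free over $\Lambda$, with a basis of $m$ monomials in $f_0,f_1$. Modulo $\Lambda_+$, the discriminant is a binomial in $f_0^{n-1}$ and $f_1^n$. So the weights of the basis are distinct elements of the semigroup $\langle n-1,n\rangle$.

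The inclusion $\OO_Y\subset\Lambda[x]/(x^m)$ is an equality where $f_2\ne0$, because $f_1=-2f_2x-\cdots$. At the generic point of $f_2=0$, the map $\partial$ identifies $\OO_{\bD}/\OO_\Delta$ with $\OO_{\bG}$ and sends $x^m\OO_{\bD}$ onto $x^{m-1}\OO_{\bG}$. So the determinant of the inclusion is a constant times $f_2^{m-1}$, and the weights add up to
\[\binom m2+(m-1)(n-2)=0+(n-1)+n+\dots+(n+m-3).\]
They must therefore be exactly the summands on the right. As $n+1\notin\langle n-1,n\rangle$, we get $m\le3$.
\end{proof}

\section{The degree of the gluing function}\label{SecBound}

From now on $M$ is the cokernel of a formula with $\delta\nmid\gamma$. If $\gamma=q^2$, we replace $U,V$ by $qU,qV$. In both cases we then have $\adj A=VU$ and $\phi\phi^*=1$. The condition along $\bG$ reads
\[\nabla u:=\alpha\,\partial u+\beta u=0,\]
where $\alpha,\beta$ have no common zero in codimension one on $\bG$. Here $(\alpha,\beta)=(0,1)$ if $\gamma=q^2$.

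Take $u\in M$ which is nonzero on $\tN$, and remove from $u_x$ its largest factor symmetric in $x,y$. This leaves a multihomogeneous polynomial $P=P_{xy}$ on $\tN$, without symmetric factor, such that
\[\phi=P_{xy}/P_{yx}.\]
The only possible common factor of $P_{xy}$ and $P_{yx}$ is $x-y$. Let $e$ be the degree of $P$ in $h$.

\begin{proposition}\label{PropBound}
If $n\ge10$, then $4e\le n-1$.
\end{proposition}

\begin{proof}
Let $L$ be the line bundle on $\bD$ in which $\MM(n-3)$ is embedded. The map
\[\nu(u)=(P_{yx}u_x-P_{xy}u_y)/(x-y)\]
takes values in a line bundle $L_N$ on the quotient of $\tN$ by the exchange of $x$ and $y$. It is the wedge product with $P$ in the rank two direct image of $L|_{\tN}$. As a section of a twist of that bundle, $P$ vanishes only in codimension at least two. Similarly $\nabla$ takes values in a line bundle $L_\Gamma$ on $\bG$.

Restrict everything to the general surface section $X$, which avoids the zeros of this section and the common zeros of $\alpha,\beta$. We obtain an exact sequence
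\[0\to\MM_X(n-3)\to\pi_*L\xrightarrow{(\nu,\nabla)}L_N\oplus L_\Gamma\to Q\to0.\]
Here $Q$ is supported at the finitely many points with root multiplicities $(2,2,2)$, $(3,2)$ or $(4)$.

Compare this with the sequence for $\OO_X$, which has $L=\OO$, $P=\alpha=1$, $\beta=0$ and a cokernel $Q_0$. The degree of $L_N$ is larger by $\frac12(L\cdot\tN+\deg P)$. That of $L_\Gamma$ is larger by $L\cdot\bG+a$, where $a=\deg\alpha$, or $a=2$ if $\alpha=0$. All degrees are taken on the curves over $X$. On the normalization $\bar X$, adjunction gives $K_{\bar X}+\tN+2\bG=(2n-6)H$. So Riemann--Roch yields
\begin{multline}\label{EqRR}
\chi(\MM_X(n-3))=\chi(\OO_X)+\tfrac12L\cdot(L-(2n-6)H)-\tfrac12\deg P\\
-a+\len Q-\len Q_0.
\end{multline}

We show that $\len Q\le\len Q_0+a$, by examining the three kinds of points.

\emph{Type $(2,2,2)$.} Three smooth sheets meet transversally. For each pair of sheets, one of the two coefficients of $\nu$ is a unit. So the image contains all sections which vanish at the point. There remains a map $K^3\to K^3$ whose rows are nonzero vectors lying in the three coordinate planes, one in each. Its rank is at least two, with equality for $\OO_X$.

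\emph{Type $(3,2)$.} Use coordinates $(s,w)$ on the normalized cuspidal sheet, with $\bG=\{s=0\}$, $\tN=\{w=0\}$ and $\partial=\partial_s$. Up to units,
\[\nu=P_{yx}u_1(s,0)-P_{xy}u_2(s^2,s^3),\qquad\nabla=(\alpha\partial_su_1+\beta u_1)|_{s=0}.\]
One of $P_{xy},P_{yx}$ is a unit, and so is one of $\alpha,\beta$. Hence the image contains $(s^2)\oplus(w)$, which has colength three. Modulo this submodule the map has rank at least two: either $\nu$ is onto, or we use $u_2$ for $\nu$ and $u_1$ for $\nabla$. For $\OO_X$ the rank is two.

\emph{Type $(4)$.} The surface is the swallowtail of $t^4+bt^2+\cdots$. Its normalization has coordinates $(x,b)$, with $\tN=\{b=-2x^2\}$ and $\bG=\{b=-6x^2\}$. The targets of $\nu$ and $\nabla$ are $K[[x^2]]$ and $K[[x]]$. Multiples of $q^2$ are killed by $\nabla$, and $\nu$ maps them onto $x^4K[[x^2]]$. The image of $\nabla$ contains $\alpha xK[[x]]$, from the multiples of $q$. It also contains a unit, namely $\nabla(1)$ or $\nabla(x)$. So $Q$ has length at most $2+\operatorname{ord}\alpha$ here. If $\alpha=0$, then $\nabla$ is onto and the length is at most $2$. For $\OO_X$ the map is graded, with $x,b$ of weights $1,2$. In source weights $1$ and $3$ it has rank one, since $4x^3+2bx\in\OO_X$, while the targets have dimension two. So $Q_0$ has length at least $2$.

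This proves the inequality. Now $L=(n-3)H+\OO(k,0)$ and $\OO(1,0)^2=0$, so $L\cdot(L-(2n-6)H)=-(n-3)^2d$. Also $\chi(\OO_X)=1+\binom{d-1}3$. From \eqref{EqChi} and \eqref{EqRR} we get
\[\deg P\le2+2\binom{d-1}3-(n-3)^2d=\tfrac23n(n-1)(n-2).\]
On $\tN$ we have $H=\OO(2,2,1)$. Hence $\deg P=4(n-3)(n-4)e+2(n-3)e'$, where $e'$ is the sum of the degrees of $P$ in $x$ and $y$. If $e>0$, then $e'\ge1$, since $P$ is not symmetric. Thus
\[e\le\frac{n+4}6+\frac{5n-13}{2(n-3)(n-4)}.\]
This gives $e\le2$ for $10\le n\le12$, and $e\le\lfloor(n+6)/6\rfloor$ for $n\geq13$. The assertion follows.
\end{proof}

\section{Forms with a prescribed double root}\label{SecRestrict}

In this section $\Bbbk$ is any extension field of $K$, and $x,y,z,x_i$ are indeterminates over it. For a form $w$ on $E_m$ over $\Bbbk$, let $w|_x$ be its restriction to $E_m(x)$, a form over $\Bbbk(x)$. The symbol $\sim$ means proportionality over the relevant field. We shall use the following consequence of the nonvanishing of Wronskians:
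\begin{equation}\label{EqWronski}
\Theta+E_m(x)=E_m\quad\text{for each $\Bbbk$-subspace $\Theta\subset E_m$ with $\dim\Theta\ge2$.}
\end{equation}

\begin{lemma}\label{LemRestrict}
Consider nonzero forms of degree $e$.
\begin{enumerate}
\item[(a)] If $e<2m-2$, then $w|_x\ne0$.
\item[(b)] If $w$ vanishes on all elements of $E_m$ with a triple root, then $e\ge m-2$.
\item[(c)] If $e<2m-6$, or if $e=1$ and $m\ge3$, then $w_1|_x\sim w_2|_x$ implies $w_1\sim w_2$.
\item[(d)] Let $u_x$ be a form on $E_m(x)$ over $\Bbbk(x)$. If $e<2m-8$ and $u_x=u_y$ on $E_m(x,y)$, then $u_x=w|_x$ for some $w$. If $e<2m-10$ and $u_x\sim u_y$ on $E_m(x,y)$, then $u_x\sim w|_x$ for some $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A form with $w|_x=0$ is divisible by the discriminant.

(b) This is trivial for $m\le3$. By (a) we may assume $w|_x\ne0$. Since $w|_x$ and its derivative $\partial$ vanish along $q=0$, we have $w|_x=q^2w_1$. The form $w_1$ vanishes on the elements of $E_{m-2}$ with a triple root. Apply induction.

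(c) For $e=1$, apply \eqref{EqWronski} to the common kernel of $w_1,w_2$. Otherwise write $w_1|_x=\lambda(x)w_2|_x$. By (a), $w_2$ is nonzero on $E_m(x,y)$. So $\lambda(x)=\lambda(y)$ is constant, and $w_1=\lambda w_2$ by (a).

(d) In the first assertion $w$ is unique by (a), so we may assume $\Bbbk$ algebraically closed. View $u$ as a rational section of $\pi^*\OO(e)$ on the normalized discriminant of degree $m$. Suppose it has a pole along $x=p$. Its leading coefficient is a nonzero form on $E_m(p)$. This form vanishes on $E_m(p,y)$, because $u_y$ is regular there, contradicting (a). So $u$ is regular.

On $E_m(y)$ the function $u_x=u_y$ does not depend on $x$. Hence $\partial u$, a form on $E_{m-3}$, vanishes whenever $h$ has a double root. By (a) it is zero. Now apply \eqref{EqR}.

For the second assertion, write $u_x=\lambda(x,y)u_y$. By (a), $u_x$ is nonzero on $E_m(x,y,z)$, so $\lambda(x,y)\lambda(y,z)=\lambda(x,z)$. Specializing $z$ gives $\lambda=r(x)/r(y)$. Apply the first assertion to $u/r$.
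\end{proof}

\begin{lemma}\label{LemBertini}
Let $w$ be an irreducible form of degree $e$ on $E_m$, where $m\ge6$ and $m\ge4e-3$. Then $w|_x$ is irreducible over $\Bbbk(x)$.
\end{lemma}

\begin{proof}
We may assume $\Bbbk$ algebraically closed. Indeed, the conjugate factors of $w$ remain non-proportional by Lemma \ref{LemRestrict}(c), and the Galois group permutes them transitively. The case $e=1$ is clear.

Let $e=2$, so that $w$ has rank at least three, and let $\Theta$ be its radical. If $\dim\Theta\ge2$, restriction preserves the rank, by \eqref{EqWronski}. If $\dim\Theta=1$, the rank is $m$ and drops by at most two. If $\Theta=0$, it is $m+1$ and drops by at most four. In each case $w|_x$ has rank at least three.

Let $e\ge3$, and suppose that $w|_x=u_xv_x$ with $1\le\deg u\le e/2$. Since $e<2(m-2e)-2$, the restriction of $w$ to $E_m(x_1,\dots,x_{e+1})$ is nonzero. The symmetric group on the $e+1$ points $x_i$ permutes its irreducible factors up to scalars, and there are at most $e$ of these. The kernel of this action is a nontrivial normal subgroup, so it is transitive on the $x_i$. Hence $u_{x_1}\sim u_{x_2}$ on $E_m(x_1,\dots,x_{e+1})$.

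We now apply Lemma \ref{LemRestrict}(c) successively on $E_{m-2e},\dots,E_{m-4}$. This is allowed: either $\deg u=1$ and $m-2e\ge3$, or $e\ge4$ and $e/2<4e-12\le2(m-2e)-6$. It follows that $u_x\sim u_y$ on $E_m(x,y)$.

By Lemma \ref{LemRestrict}(d) we may rescale so that $u_x=\tilde u|_x$. Then $v_x=v_y$, so $v_x=\tilde v|_x$. By Lemma \ref{LemRestrict}(a), $w=\tilde u\tilde v$, a contradiction.
\end{proof}

\section{Completeness of the list}\label{SecComplete}

Let $n\ge10$, and keep the notation of Section \ref{SecBound}. Thus $4e\le n-1$, and \eqref{EqJacobi} reads $q^3\delta=\sum c_{ij}U_iV_j$. This is an identity of forms of degree $2n-3$. By a \emph{factor} of $P_{xy}$ we mean an irreducible factor over $K(x,y)$ of positive degree in $h$.

\begin{lemma}\label{LemLift}
Each factor of $P_{xy}$ is proportional to $\rho_x$ or to $\rho_y$, for some form $\rho_x$ on $E_n(x)$ over $K(x)$.
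\end{lemma}

\begin{proof}
By \eqref{EqJacobi}, some nonzero $U_i$ or $V_j$ has degree at most $n-2<2n-10$. By Lemma \ref{LemRestrict}(a) it is nonzero on $E_n(x,y,z)$, and so is $P_{xy}$. Using this element to compute $\phi$, we obtain
\begin{equation}\label{EqCocycle}
P_{xy}P_{yz}P_{zx}=P_{yx}P_{zy}P_{xz}\quad\text{on }E_n(x,y,z).
\end{equation}
By Lemmas \ref{LemBertini} and \ref{LemRestrict}(c), with $m=n-4$, the factors of $P_{xy}$ and $P_{yx}$ remain irreducible on $E_n(x,y,z)$, and non-proportional ones remain non-proportional. So for a factor $\Pi_{xy}$ of $P_{xy}$ there is a factor $\Pi'_{xy}$ of $P_{xy}$ such that $\Pi_{xy}\sim\Pi'_{xz}$ or $\Pi_{xy}\sim\Pi'_{zy}$.

Consider the first case; the second is symmetric. With a fourth point $z'$, we have
\[\Pi_{xy}\sim\Pi'_{xz}\sim\Pi_{xz'}\sim\Pi'_{xy}\quad\text{on }E_n(x,y,z,z').\]
If $\Pi\not\sim\Pi'$, their common degree is at most $e/2<2n-18$. This contradicts Lemma \ref{LemRestrict}(c), applied on $E_{n-6}$ and $E_{n-4}$. So $\Pi_{xy}\sim\Pi_{xz}$. Now apply Lemma \ref{LemRestrict}(d) with $\Bbbk=K(x)$ and $m=n-2$.
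\end{proof}

\begin{lemma}\label{LemRho}
In Lemma \ref{LemLift} we have $\rho\sim q$.
\end{lemma}

\begin{proof}
Suppose not. Replacing $M$ by $M^*$ exchanges $P_{xy}$ and $P_{yx}$ up to an element of $K(x,y)$, so we may assume that $\rho_x$ divides $P_{xy}$. On $E_n(x,y)$, each $(U_i)_x$ is then divisible by $\rho_x$ and each $(V_j)_x$ by $\rho_y$.

We work in the polynomial ring over $K(x)$ of $E_n(x)\cong E_{n-2}$. Here $\rho$ is irreducible, and $\delta=0$ is the discriminant hypersurface $\Delta_{n-2}$, with normalization $\{(y,h)\}$. Write the pullback of $\rho$ to this normalization as $\kappa(y)\Pi$, where $\kappa$ is a binary form and $\Pi$ has no divisor depending on $y$ alone. Let $J$ be the ideal of forms whose pullback is divisible by $\kappa$. It contains $\rho$, and its zero set is the union of the $Z_\xi\subset\Delta_{n-2}$ with $\kappa(\xi)=0$.

For $\omega\in J$, the quotient $\omega U_i/\rho$ is regular on the normalization, by Gauss's lemma. By Lemma \ref{LemRestrict}(a),(b), $\rho$ is a unit at the generic points of the singular locus of $\Delta_{n-2}$. So the quotient is regular on $\Delta_{n-2}$, which means that $\omega U_i\in(\rho,\delta)$. Multiply \eqref{EqJacobi} by $\omega$, and cancel $\delta$ modulo $\rho$. This gives
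\begin{equation}\label{EqKey}
q^3J\subset(\rho)+(V_1,V_2,\dots).
\end{equation}

Restrict to $E_n(x,y)\cong E_{n-4}$. Let $W$ be a component of $\{\rho_x=\rho_y=0\}$ over the algebraic closure of $K(x,y)$; it has codimension two. By \eqref{EqKey}, either $W\subset\{h(x)=0\}$, or $W=Z_\xi$ for a root $\xi$ of $\kappa$. Such a root is algebraic over $K(x)$. The same alternative holds with $x$ and $y$ exchanged. We consider the possibilities in turn.

If $W=\{h(x)=h(y)=0\}$, then the nonzero form $\rho|_{q=0}$ on $E_{n-3}$ vanishes on all elements with a triple root. By Lemma \ref{LemRestrict}(b) its degree is at least $n-5>e$, which is impossible. The mixed cases are also impossible, because $Z_\xi\subset\{h(y)=0\}$ forces $\xi=y$. So $W=Z_p$, where $p$ is algebraic over both $K(x)$ and $K(y)$. Thus $p\in\PP^1(K)$ is a root of $\kappa$, say of multiplicity $\mu\ge1$.

Now restrict to $E_n(x,y,z)\cong E_{n-6}$ and localize at the generic point of $Z_p$. There $q_x$ is a unit, and $J$ generates the ideal $I$ of the subscheme $\mu Z_p$ of $\Delta_{n-6}$. Explicitly, take $p=0$ and let $t^2+b_1t+b_0$ be the local factor of $f$ at $p$; after completion, $I=(b_1^2-4b_0,\,b_1^\mu)$. This ideal has height two.

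We have $\rho_x\in I$, and by symmetry $\rho_y,\rho_z\in I$. The forms $\rho_y$ and $\rho_z$ divide $P_{yz}$ and $P_{zy}$ respectively, so they are coprime on $E_n(x,y,z)$. Hence each $V_j$ is divisible by $\rho_y\rho_z$. Now \eqref{EqKey} gives $I\subset(\rho_x)+I^2$. By Nakayama's lemma $I$ is principal, a contradiction.
\end{proof}

The two lemmas show that $\phi=\lambda(x,y)(q_x/q_y)^j$, with $j\in\mathbb Z$ and $\lambda\in K(x,y)$. By \eqref{EqCocycle}, $\lambda=r(x)/r(y)$ for some $r\in K(x)$.

\begin{lemma}
We have $\gamma=1$ and $j=0$.
\end{lemma}

\begin{proof}
Return to the embeddings of Lemma \ref{LemData}. The exponents of $q_x/q_y$ for $M$ and $M^*$ are $j$ and $-j$ if $\gamma=1$. They are $j-1$ and $-j-1$ if $\gamma=q^2$. It therefore suffices to exclude a negative exponent $-i$, say for $M$.

Complete at a general form with two triple roots. The normalization is a product $\OO_1\times\OO_2$, and $\Gamma$ has two branches $\Gamma_1,\Gamma_2$, which meet in codimension three in $\Delta$. After division by the unit $r$, the condition on $\tN$ is $q_1^iu_1=q_2^iu_2$.

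The sections $(q_1^{-i},0)$ and $(0,-q_2^{-i})$ are regular off $\Gamma_1$ and $\Gamma_2$ respectively. Off $\Gamma_1\cup\Gamma_2$, their difference lies in $M$. So they define a section of $(\OO_1\times\OO_2)/M$ off $\Gamma_1\cap\Gamma_2$. By the depth lemma this quotient has depth at least two along $\Gamma_1\cap\Gamma_2$. Hence the section extends, and it is represented by some $(u_1,u_2)\in\OO_1\times\OO_2$. Then $q_1^iu_1-q_2^iu_2=1$ on $\tN$, which is false at the closed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Only the last assertion remains. We know that $\gamma=1$, $\phi=r(x)/r(y)$ and $\psi+\psi^*=0$. By Lemma \ref{LemRestrict}(d), if $u\in M$ has degree less than $2n-8$, then $u/r$ is a form on $E_n$. The same is true of $rv$ for $v\in M^*$ of such a degree. If one of these forms does not vanish on $\Gamma$, then $\psi=\partial r/r$. A nonzero form which does vanish on $\Gamma$ has degree at least $n-2$, and its pullback is divisible by $q^2$.

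By \eqref{EqJacobi}, some product $U_iV_j$ of degree at most $2n-3$ is not divisible by $q^4$. If one factor has degree at most $5$, the corresponding form does not vanish on $\Gamma$. Otherwise both factors have degree at most $2n-9$, and the two forms cannot both vanish on $\Gamma$. In either case $\psi=\partial r/r$.

Thus $M$ has the data of $R(\sum m_pZ_p)$, where $\sum m_pp$ is the divisor of $r$ as a section of $\OO_{\PP^1}(k)$. Proposition \ref{PropLinear} finishes the proof.
\end{proof}

\section{Application to the Sylvester matrix}\label{SecApplication}

Some of the new formulae are as explicit as Sylvester's. For $\mu\in K$, let $A_\mu$ be the $d\times d$ matrix with columns numbered $0,\dots,2n-3$ and with the following rows.
\begin{itemize}
\item For each $-1\le r\le n-3$, a row with $i(i-r-\mu)f_i$ in column $r+i$, for $1\le i\le n$.
\item For each $0\le r\le n-2$, a row with $(n-i)(n+i-r-\mu)f_i$ in column $r+i$, for $0\le i\le n-1$.
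\end{itemize}
All other entries are zero.

\begin{proposition}
Let $n\ge4$. For all but finitely many $\mu$, the matrix $A_\mu$ is a formula. The cokernels of these formulae are pairwise not locally isomorphic, and none is locally isomorphic to the cokernel of a classical formula.
\end{proposition}

\begin{proof}
Put $\theta=t\,d/dt$. At a double root $x$ of $f$, set
\[u_c=x^c\bigl(\theta^3f-(c+\mu)\theta^2f\bigr)(x).\]
Using $f(x)=\theta f(x)=0$, one finds
\[\sum_if_iu_{r+i}=0,\qquad\sum_ii(i-r-\mu)f_iu_{r+i}=0.\]
Every row of $A_\mu$ is a linear combination of these two relations. So $A_\mu$ is singular on $\Delta$, and by degree $\det A_\mu=c(\mu)D$ for a polynomial $c(\mu)$. The coefficient of $-\mu$ in $A_\mu$ is the Sylvester matrix of the two partial derivatives of $f$. Hence $c(\mu)$ is not identically zero.

On $\bD$ we have $u_c=x^{c+2}\bigl(xf'''(x)+(3-c-\mu)f''(x)\bigr)$. For $\mu\ne3$, the greatest common divisor of these entries in the affine chart is $x^2$. Dividing by it and applying $\partial$, we see that the dual of the cokernel is generically free along $\Gamma$, with
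\[\psi^*=\frac{f''''(x)}{f'''(x)}+\frac{4-\mu}x.\]
The classical modules are not generically free along $\Gamma$. At a general form with a triple root at $0$, a local isomorphism is multiplication by a unit of $\OO_{\bD}$, which changes $\psi^*$ by a regular function. So the residue $4-\mu$ is a local invariant.
\end{proof}

\end{document}
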